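# Existence, Stability and Pinning of Juggling States in Frustrated Kuramoto Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rings of matrix coupled Kuramoto oscillators were recently seen, in simulations, to form juggling states: synchronized clusters whose interfaces travel while the oscillators pass from one cluster to the next. We prove that these states are exact solutions when the coupling matrix is symmetric. Let $K$ be the Kuramoto coupling, $J$ the symmetry breaking coupling, $\omega$ the natural frequency and $2Q$ the number of neighbors. For all $K$, $J$ and $Q$, traveling clusters coexist with stable full synchronization in an interval of frequencies. In explicit parameter regions they are exponentially stable, and their number grows linearly with the size of the ring. For $Q=1$ and $J<K$ they exist at arbitrarily small frequency, and we obtain their limiting mobility in closed form. Finally, for every $Q$ and small $\omega$, a branch of juggling states comes to rest continuously at $J_c=K+3(KQ^2\omega^2)^{1/3}+O(\omega)$.

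## I. INTRODUCTION

The phase models of Winfree [1] and Kuramoto [2] are the usual starting point for understanding how interacting rhythms lock to each other. On a ring, identical Kuramoto oscillators can synchronize fully or form twisted states, in which the phase winds uniformly [3]. If the oscillators are regarded as unit vectors interacting through a matrix, rotational symmetry is lost and the synchronized state may stop at a preferred phase [4].

Costa, Fariello and de Aguiar [5] placed this model on a ring. They constructed static and rigidly rotating clusters analytically. Their simulations from random phases, however, led to antipodal clusters separated by moving interfaces, which they named juggling states. The interfaces slowed down as $J$ grew and eventually stopped. The evidence for these states, their velocity and their pinning is numerical, and we know of no later analytical treatment.

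Related fronts are familiar in other settings. Coullet et al. [6] explained the drift of chiral walls in forced oscillatory media, and Pazó and Nicola [7] studied its lattice version. Sliding states of Frenkel–Kontorova chains have been obtained by monotonicity [8,9] and by fixed point methods [10]. We borrow both ideas, but those theorems do not cover the present coupling, which is periodic and not monotone. For $\omega=0$ and $Q=1$, the equilibria are those of the anisotropic XY chain. Its first integral and its barrier-free static walls are known [11–13].

In this paper we construct the juggling states and give conditions for their stability. We compute their velocity at small frequency and locate the transition at which they stop. Each derivation ends with a precise statement, labeled Result 1 to Result 4.

Section II fixes the model and the notation. Section III treats existence, stability and velocity. Section IV treats pinning, and Section V collects the conclusions and the open points.

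## II. MODEL

The ring of Ref. [5] consists of $N>2Q$ oscillators obeying

$$\dot\theta_n=\omega+\big\langle K\sin(\theta_{n+m}-\theta_n+\alpha)+J\sin(\theta_{n+m}+\theta_n+\beta)\big\rangle ,$$

where $\langle\cdot\rangle$ is the average over $0<|m|\le Q$. We take $K>0$, nonzero $J$ and $\omega$, and a symmetric coupling matrix, $\alpha=0$. A common rotation of the phases sets $\beta=\pi$ and $J>0$, and the reflection $\theta\to-\theta$ lets us take $\omega>0$. With $a=K+J$ and $b=K-J$,

$$\dot\theta_n=\omega+\langle g(\theta_n,\theta_{n+m})\rangle,\qquad g(\theta,\theta')=b\cos\theta\sin\theta'-a\sin\theta\cos\theta' .\tag{1}$$

This is a driven gradient system, $\dot\theta_n=\omega-\partial\mathcal H/\partial\theta_n$, with

$$\mathcal H=-\frac1{2Q}\sum_n\sum_{m=1}^Q\big[K\cos(\theta_{n+m}-\theta_n)+J\cos(\theta_{n+m}+\theta_n)\big].\tag{2}$$

The Jacobian $A$ is symmetric. Its diagonal entries are at least $-a$, and its row sums are $-2J\langle\cos(\theta_n+\theta_{n+m})\rangle$. The entry linking two neighbors is $I/2Q$, where

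$$I(\theta,\theta')=\partial_{\theta'}g=K\cos(\theta'-\theta)-J\cos(\theta'+\theta).\tag{3}$$

Both $|g|$ and $|I|$ are at most $a$. We will also use Eq. (1) in the form

$$\dot\theta_n=\omega+K(P_n-P_{n-1})-J\langle\sin(\theta_n+\theta_{n+m})\rangle,\qquad P_n=\frac1{2Q}\sum_{\substack{i\le n<j\\ j-i\le Q}}\sin(\theta_j-\theta_i).\tag{4}$$

For $\omega<J$ the fully synchronized equilibria solve $J\sin2\theta=\omega$. Modulo $\pi$ there are two such locked phases: the stable $\theta^s=\frac12\arcsin(\omega/J)$ and the unstable $\theta^u=\pi/2-\theta^s$.

Let $f$ be a positive even integer and $L=N/f$. A *wave with $f$ domains* is a solution

$$\theta_n(t)=U(t+n\tau),\qquad U(t+T)=U(t)+\pi,\qquad T=L\tau>0 .\tag{5}$$

Its velocity is $c=1/\tau$. We call a family of waves *juggling* if, for each $\delta>0$, the number of oscillators per domain lying farther than $\delta$ from $\theta^s+\pi\mathbb Z$ is bounded independently of $t$, $N$ and $f$.

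Two facts hold for every wave. Since $\mathcal H$ returns to its value after a time $\tau$,

$$\int_0^T\dot U^2\,dt=\pi\omega .\tag{6}$$

Also, $U$ crosses $\pi/4$ at some instant with $\dot U\ge0$, and its neighbors are then within $Q\tau(\omega+a)$ of it. Since $g(\pi/4,\pi/4)=-J$,

$$\tau\ge\frac{J-\omega}{aQ(\omega+a)} .\tag{7}$$

## III. TRAVELING SOLUTIONS FOR RING NETWORKS

### A. Existence for arbitrary couplings

Let us multiply $g$ by $s\in[0,1]$. Following Ref. [10], we write $U(t)=\Omega t+\varphi(\Omega t)$, with $\Omega=\pi/T$ and $\varphi$ continuous, $\pi$-periodic and of zero mean. Define

$$F(x)=\big\langle g\big(x+\varphi(x),\,x+m\pi/L+\varphi(x+m\pi/L)\big)\big\rangle ,$$

and let $\bar F$ be its mean. Waves are the solutions of

$$\Omega=\omega+s\bar F,\qquad \varphi=s\,\Omega^{-1}\partial^{-1}(F-\bar F),$$

where $\partial^{-1}$ is the primitive of zero mean. For $\Omega$ bounded away from zero, the right sides define a compact map, which is constant at $s=0$. Its fixed points satisfy $\Omega\le\omega+a$ and $|\varphi|\le2\pi a/\Omega$. By homotopy invariance of the Leray–Schauder degree, a wave exists at $s=1$ provided $\tau$ has an upper bound independent of $s$. We give two such bounds.

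First, suppose that $L\ge2$ and

$$\omega>\omega_*=\sqrt{(K-J)^2+4KJ/Q^2}.\tag{8}$$

Whenever $U\in\pi\mathbb Z$ we have $\dot U\ge\omega-|b|>0$, so each multiple of $\pi$ is crossed exactly once. Choosing $U(0)=0$, we get $\sin\theta_{-1}<0<\sin\theta_0$ for $0<t<\tau$.

Put $X_n=\langle\cos\theta_{n+m}\rangle$ and $Y_n=\langle\sin\theta_{n+m}\rangle$. Since $|X_0-X_{-1}|\le2/Q$, either $X_0\le1/Q$ or $X_{-1}\ge-1/Q$. In the first case, with $X_+=\max(X_0,0)$,

$$aX_0\sin\theta_0-bY_0\cos\theta_0\le\sqrt{a^2X_+^2+b^2(1-X_+^2)}\le\omega_* ,$$

so $\dot\theta_0\ge\omega-\omega_*$. The second case gives the same bound for $\dot\theta_{-1}$. Integrating $\dot\theta_{-1}^2+\dot\theta_0^2$ over $(0,\tau)$ and using Eq. (6), we find $\tau(\omega-\omega_*)^2\le\pi\omega$.

Second, let $L$ be an even integer. We claim that $\tau$ is bounded, uniformly in $s$ and $L$, when $\omega$ is close to $J$. Otherwise there are waves with $\omega\to J$ and $\tau\to\infty$. By Eq. (6), each has an instant at which $\sum_{n=1}^L\dot\theta_n^2\le\pi\omega/\tau$. Any local limit of these configurations modulo $2\pi$, around arbitrarily chosen sites, is an equilibrium of the infinite chain:

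$$sK(P_{n-1}-P_n)=J\langle1-s\sin(\theta_n+\theta_{n+m})\rangle .$$

Since $P_n$ is bounded, $s=1$, $P_n$ is monotone, and $\theta_n+\theta_{n+m}\to\pi/2$ as $n\to\pm\infty$. For $Q\ge2$ this gives $\theta_{n+1}-\theta_n\to0$. For $Q=1$ it gives $P_n+P_{n+1}\to0$. In both cases $P_n$ tends to zero at both ends, and so vanishes identically.

It follows that $\theta_n+\theta_{n+m}=\pi/2$ and $\sin(\theta_{n+1}-\theta_n)=0$ everywhere. Thus $\theta_{n+2}=\theta_n$, and $\theta_n$ is one of four points of the circle. Far along the sequence of waves, all even sites must then be close to the same point. This contradicts $\theta_L=\theta_0+\pi$ and proves the claim.

These waves are made of clusters. Comparing $g(U(t),U(t+m\tau))$ with $g(U(t),U(t))$, we see that the $L^2(0,T)$ norm of $\omega-J\sin2U$ is at most $(1+aQ\tau)\sqrt{\pi\omega}$. The time average of $\sum_n(\omega-J\sin2\theta_n)^2$ is therefore at most $f\pi\omega(1+aQ\tau)^2/\tau$, and Eq. (7) bounds $\tau$ from below.

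**Result 1.** *For every $K$, $J$ and $Q$ there is $\omega_1<J$ such that a wave with $f$ domains exists whenever $\omega_1<\omega<J$ and $N/f$ is an even integer. If $\omega_*<\omega<J$, a wave exists for every even $f\le N/2$, and $c\ge(\omega-\omega_*)^2/(\pi\omega)$. In both cases the time-averaged number of oscillators per domain farther than $\delta$ from a locked phase is bounded independently of $N$ and $f$.*

The explicit interval is nonempty whenever $Q\ge2$ and $J>K$. For $K=\omega=1$, the values in the worked example of Ref. [5], it corresponds to $1<J<2-4/Q^2$.

### B. Ordered waves: nearest neighbors

To obtain stability we need to control the sign of $I$. We first consider

$$Q=1,\qquad J<K,\qquad \omega<\frac{(K^2-J^2)^{3/2}}{8K^2},\qquad L\ge3 .\tag{9}$$

Write $I_n=I(\theta_n,\theta_{n+1})$, $d_n=\theta_{n+1}-\theta_n$ and $\Delta_n=\theta_{n+1}-\theta_{n-1}$. We call a wave *ordered* if $\dot U>0$ and $I_n>0$, and *weakly ordered* if equalities are allowed. Since $I(\theta,\theta)\ge b>0$, we can write

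$$g(\theta_n,\theta')=R_n\sin(\theta'-\psi_n),\qquad I(\theta_n,\theta')=R_n\cos(\theta'-\psi_n),\tag{10}$$

with $0<R_n\le a$ and $|\psi_n-\theta_n|<\pi/2$.

In a weakly ordered wave, $\theta_{-1}\le\theta_0\le\theta_1\le\theta_2\le\theta_{-1}+\pi$. Consider any four such phases with $I_0=0$. Then $\psi_0=\theta_1-\pi/2$ and $\psi_1=\theta_0+\pi/2$, so $R_0=g(\theta_0,\theta_1)$ and $R_1=-g(\theta_1,\theta_0)$. Using $I_0=0$ in Eq. (3), we obtain

$$R_0+R_1=2K\sin d_0,\qquad R_0R_1=ab .$$

Moreover, $\dot\theta_0=\omega+R_0\cos^2(\Delta_0/2)$ and $\dot\theta_1=\omega-R_1\cos^2(\Delta_1/2)$. Because $\Delta_0+\Delta_1\le\pi+d_0$,

$$\cos^2\frac{\Delta_0}2+\cos^2\frac{\Delta_1}2=1+\cos\frac{\Delta_0+\Delta_1}2\cos\frac{\Delta_0-\Delta_1}2\ge1-\sin\frac{d_0}2\ge\frac{\sin^2d_0}8 .$$

Consequently,

$$\dot I_0=R_1\dot\theta_0-R_0\dot\theta_1\ge\frac{ab}{32K^2}\big[(R_0-R_1)^2+4ab\big]-\omega(R_0-R_1)>0 .$$

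The last step holds because Eq. (9) makes the discriminant of this quadratic negative.

By compactness there is $I_*>0$ such that $\dot I_0>0$ whenever $0\le I_0\le I_*$, and the same $I_*$ serves for all smaller $J$ and $\omega$. Since $\dot I_0$ vanishes where $I_0(t)$ is minimal, every weakly ordered wave has $I_n>I_*$.

Now put $\mu_n=\tan(\Delta_n/2)$. The sum-to-product formulas applied to Eq. (10) give $I_n+I_{n-1}\le2a\cos(\Delta_n/2)$, so that $\mu_n\le a/I_*$. They also give

$$I_n-I_{n-1}=2\mu_n(\omega-\dot\theta_n).\tag{11}$$

For static states with $\omega=0$, this reduces to the first integral of the XY chain [11,12]. Integrating Eq. (11) over a period, and using $\int_0^T\Delta_0\,dt=2\pi\tau$, we obtain

$$\pi\omega\tau\le\omega\int_0^T\mu_0\,dt=\int_0^T\mu_0\dot U\,dt\le\frac{\pi a}{I_*}.$$

Hence $c\ge\omega I_*/a$.

### C. Ordered waves: $2Q$ neighbors

For general $Q$ we assume

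$$\omega+J\le K/500,\qquad J<0.99\,Q\omega,\qquad L\ge25Q .\tag{12}$$

Here *ordered* means $\dot U>0$ and $\theta_{n+Q}-\theta_n<1$, with equalities again allowed for weakly ordered waves. These conditions give $I\ge K\cos1-J>K/2$ on every link.

Suppose a weakly ordered wave reaches $\theta_Q-\theta_0=1$. For $|l|<Q$, the bond $n+l$ is spanned by $q_l=(Q-|l|)(Q-|l|+1)/2$ of the pairs in $P_n$. Therefore

$$\frac{\sin1}{2Q}\sum_lq_ld_{n+l}\le P_n\le\frac1{2Q}\sum_lq_ld_{n+l}.\tag{13}$$

At $n=\lfloor Q/2\rfloor$, the bonds $0,\dots,Q-1$ have weight at least $Q(Q+2)/8$, so $P_n\ge(Q+2)/20$. By Eq. (4) and $\dot\theta\ge0$, $P$ drops by at most $1/500$ from one site to the next. The $25Q$ values starting at $n$ thus add up to at least $5Q^2/8+5Q/2$.

On the other hand, any $25Q$ consecutive $d$'s add up to at most $\pi$. The upper bound in Eq. (13) then limits the same sum to $\pi(Q+1)(2Q+1)/12$, which is smaller. Hence $\theta_{n+Q}-\theta_n<1$ at all times.

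To bound the velocity, note that $\dot d=\bar Ad$, where $\bar A$ is the Jacobian averaged over the segment from $\theta$ to $\theta+d$. At the maximum of $d_n(t)$ over $n$ and $t$,

$$0\le2Jd_{\max}-\tfrac K2\big(d_{\max}-\langle d_{n+m}\rangle\big),\qquad\langle d_{n+m}\rangle\le1/Q .$$

Thus $1/d_{\max}\ge0.99\,Q$. On the same segment the $K$ part of Eq. (2) is convex, so the Hessian of $\mathcal H$ is at least $-2J$. Since $\mathcal H(\theta+d)=\mathcal H(\theta)$, Taylor's formula gives

$$\sum_nd_n(\omega-\dot\theta_n)\le J\sum_nd_n^2 .$$

Here $\sum_n d_n=f\pi$, and $\sum_n\dot\theta_n$ has time average $f\pi c$. It follows that $\omega\le d_{\max}(c+J)$, and so $c\ge0.99\,Q\omega-J>0$.

### D. Stable juggling states

Assume either Eq. (9) or Eq. (12). Along an ordered wave, all neighbor entries of $A$ are positive. The linearized flow over a time $\tau$, followed by the relabeling that restores the wave, is therefore a matrix with positive entries. It fixes the positive vector $\dot\theta(0)$. By the Perron–Frobenius theorem, the eigenvalue 1 is simple and all others have smaller modulus. Ordered waves are thus exponentially orbitally stable.

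To construct them, we raise the symmetry breaking coupling from $0$ to $J$. The assumptions hold all along this path, and at its start the twisted state $U=\omega t$ is ordered.

The set of couplings admitting an ordered wave is open. Indeed, a stable hyperbolic orbit persists and is locally unique, so it keeps both symmetries in Eq. (5). Strict monotonicity of $U$ preserves the relation $fT=N\tau$.

The set is also closed. We have bounded $\tau$ from above, and $T\ge\pi/(\omega+a)$, so a sequence of ordered waves has a weakly ordered limit. Its spatial inequality is strict by Section III B or III C. Finally, $\ddot U\ge-a\dot U$, so the nonzero periodic function $\dot U\ge0$ cannot vanish. The ordered wave therefore continues up to $J$.

It remains to identify the clusters when $\omega<J$. Take any sequence of these waves with $L\to\infty$ and $U(0)=\pi/4$. By Eq. (7) and the velocity bounds, a subsequence converges locally to a nondecreasing profile $V$ with $0<\tau<\infty$. Its limits at $\pm\infty$ are locked phases at most $\pi$ apart. It is not constant, so $\ddot V\ge-a\dot V$ makes it strictly increasing at large times.

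Suppose that $V(+\infty)=\theta^u$. Let $\phi_n=\sin(\pi n/\ell)$ for $0<n<\ell$, and $\phi_n=0$ otherwise. At $\theta^u$ the Jacobian has positive neighbor entries and positive row sums. For large $\ell$, $A\phi$ is therefore positive on $0<n<\ell$ and nonnegative elsewhere. At large times the same holds for the Jacobian $\bar A$ averaged between $\theta^u$ and $\theta$. Then

$$\sum_n\phi_n\dot\theta_n=\sum_n(\bar A\phi)_n(\theta_n-\theta^u)<0 ,$$

which contradicts monotonicity. So $V$ runs from $\theta^s$ to $\theta^s+\pi$. The passage from $\theta^s+\delta$ to $\theta^s+\pi-\delta$ therefore takes a uniformly bounded time.

**Result 2.** *Under Eq. (9) or Eq. (12), the twisted state of winding number $f/2$ continues to a wave with $f$ domains that is exponentially orbitally stable against all small perturbations. For $\omega<J$ these waves are juggling states. Counting mirror images, at least $2\lfloor N/6\rfloor$ of them coexist in the first case, and at least $2\lfloor N/(50Q)\rfloor$ in the second.*

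### E. Interface velocity

Let us fix $Q=1$ and $J<K$, and let $\omega\to0$ and $L\to\infty$ through integers, at arbitrary relative rates. Summing Eq. (11) over one domain gives $\sum\mu_n\dot\theta_n=\omega S$, where $S=\sum_{n=1}^L\mu_n$ has period $\tau$. Hence, exactly,

$$\omega\tau=\int_0^\pi\frac{\mu_0}S\,d\theta_0 ,\tag{14}$$

and the integrand lies in $[0,1]$.

Since $\ddot U$ is bounded, Eq. (6) implies $\max\dot U\to0$. Fix $\theta_0\in(0,\pi)$ with $\theta_0\ne\pi/2$. Any limiting configuration is a monotone equilibrium, and its $I_n$ is constant by Eq. (11). It tends to a multiple of $\pi/2$ at infinity, so this constant is $b$ or $a$. The value $a$ would force $\theta_0=\pi/2$, so $I_n=b$.

With $\tan(\theta_n/2)=e^{x_n}$, the equation $I_n=b$ reads $\cosh(x_{n+1}-x_n)=a/b$. We recover the static wall of Refs. [11,13]:

$$x_n=x+n\kappa,\qquad\cosh\kappa=a/b,\qquad\mu_n=\sinh\kappa\,\operatorname{sech}x_n .$$

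The sum $S$ converges to the corresponding infinite sum, because $\mu_n\le a\Delta_n/(2I_*)$ and $\sum\Delta_n=2\pi$ both before and after the limit. Since $d\theta_0=\operatorname{sech}x\,dx$, dominated convergence in Eq. (14) yields

$$\omega\tau\to\int_0^\kappa\frac{S_2}{S_1}\,dx,\qquad S_j(x)=\sum_{n\in\mathbb Z}\operatorname{sech}^j(x+n\kappa).$$

Let $k$ be the elliptic modulus with nome $e^{-\kappa}$, let $k'=\sqrt{1-k^2}$, and let $\mathsf K$ and $\mathsf E$ be the complete elliptic integrals of modulus $k$. Put $\sigma=2\mathsf K/\pi$. Comparing periods and poles shows that $S_1=\sigma\operatorname{dn}(\sigma x,k')$ and that $S_1^2-S_2$ is constant.

We have $\int_0^\kappa S_2=2$ and $\int_0^\kappa S_1^2=2\sigma\mathsf E(k')$. By Legendre's relation the constant is then $\sigma^2(1-\mathsf E/\mathsf K)$. Also $\int_0^\kappa S_1=\pi$ and $\int_0^\kappa S_1^{-1}=\pi/(k\sigma^2)$. The limit of $\omega\tau$ is therefore $\pi[1-(1-\mathsf E/\mathsf K)/k]$.

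**Result 3.** *In this limit, the juggling states of Result 2 with $Q=1$ satisfy*

$$\frac c\omega\to\frac{k\,\mathsf K}{\pi\,[\mathsf E-(1-k)\mathsf K]},\qquad\text{where $k$ has nome}\quad e^{-\kappa}=\frac{\sqrt K-\sqrt J}{\sqrt K+\sqrt J}.\tag{15}$$

This mobility behaves as $(\pi/4)\sqrt{K/J}$ for $J\ll K$. It tends to the nonzero value $1/\pi$ as $J\to K$.

## IV. PINNING TRANSITION

We now follow the interfaces across $J=K$, for arbitrary $Q$. Monotonicity is no longer available, since $I(\theta^s,\theta^s)<0$ when $J^2>K^2+\omega^2$. We measure time in units of $2Q/a$ and define

$$\nu=2Q\omega/a,\qquad\eta=b/a,\qquad\varepsilon=\nu+|\eta| .$$

We assume

$$(J-K)^2\le\gamma K\omega,\tag{16}$$

where first $\gamma$ and then $\omega/K$ are taken small, depending only on $Q$. Both $\varepsilon$ and $\varepsilon^2/\nu$ are then as small as needed. All constants in this section depend only on $Q$.

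### A. One step of the interface

Let $L\ge2Q+2$ be an integer, and consider the invariant set $\theta_{n+L}=\theta_n+\pi$. Its coordinates are $z_n=\theta_n-\pi$ for $1\le n\le L$, extended periodically. The two oscillators at an interface are $u=z_L$ and $v=z_1$. We call the others bulk oscillators.

With $\rho=10Q\varepsilon$, consider the box defined by $|u|,|v|\le\pi/2$ and $|z_n|\le\rho$ in the bulk. We start trajectories on the part $\Sigma$ of the box where $v=-\pi/2$ and $|u|\le\rho$.

Each oscillator obeys $|\dot z_n+\xi_n\sin z_n|\le2Q\varepsilon$. Here $\xi_n=\sum_m\pm\cos z_{n+m}$, with the minus sign for neighbors across an interface. For $2\le n\le Q$,

$$\xi_n=2n-2+\cos v-\cos u+O(\varepsilon^2)\ge1-O(\varepsilon^2).$$

The other end of the domain is symmetric, and the remaining bulk oscillators have $\xi_n\ge2Q-1-O(\varepsilon^2)$. Also $\xi_1=1-\cos u+O(\varepsilon^2)$. Thus

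$$\frac d{dt}|z_n|\le2Q\varepsilon-\frac{|z_n|}4\tag{17}$$

holds in the bulk, and it holds for $v$ while $u\ge\pi/3$. Each bulk row of the Jacobian has diagonal entry at most $-1/2$, and its other $2Q$ entries are $O(\varepsilon)$.

The interface oscillators satisfy

$$\dot u=\nu-G(u,v)+E_u,\qquad\dot v=\nu-G(v,u)+E_v,\tag{18}$$

$$G(u,v)=\sin u\,(1-\cos v)+\eta\cos u\sin v .$$

The term $E_u$ is a signed sum of $\sin u\,(1-\cos z_n)+\eta\cos u\sin z_n$ over bulk neighbors, and $E_v$ is its mirror image. Both are $O(\varepsilon^2)$.

Let $p=u+v$ and $r=u-v$, and let $w$ be the maximum of $|z_n-z_{L+1-n}|$ over the bulk. The mirror image of a solution is a solution, and $E_u-E_v=O(\varepsilon^2|r|+\varepsilon w)$. Therefore

$$\dot p=2\nu-2\sin\tfrac p2\big[\cos\tfrac r2-(1-\eta)\cos\tfrac p2\big]+O(\varepsilon^2),\tag{19}$$

$$\dot r=2\sin\tfrac r2\big[(1+\eta)\cos\tfrac r2-\cos\tfrac p2\big]+O(\varepsilon^2|r|+\varepsilon w),\tag{20}$$

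$$\dot w\le-w/2+O(\varepsilon)(|r|+w),\tag{21}$$

where $\dot w$ is the right derivative.

For a large constant $M>20Q$, the cone $r>0$, $w\le M\varepsilon r$ contains $\Sigma$ and is invariant within the box. Indeed, where $w=M\varepsilon r$, the bound $w\le2\rho$ forces $r\le1$. Equations (20) and (21) then give $\dot r\ge-r/6$ and $\dot w\le-w/3$. Inside the cone $\dot r=O(r)$, so $r$ cannot vanish. From now on, $E_u-E_v=O(\varepsilon^2r)$.

By Eq. (17), no trajectory leaves through a bulk face. At $v=-\pi/2$ we have $\dot v\ge\nu-O(\varepsilon^2)>0$. Since $u>v$, the only possible exit is $u=\pi/2$.

For $u\ge\pi/3$ we have $\dot u\le2\varepsilon$, so the last passage from $\pi/3$ to $\pi/2$ lasts at least $\pi/(12\varepsilon)$. Equation (17) then gives $|v|<\rho$ at the exit. There $\dot u=\nu+O(\varepsilon^2)>0$, so the exit is transversal.

After the relabeling $\theta_n'=\theta_{n-1}$, the exit point lies in the relative interior of $\Sigma$. This defines a smooth return map $\Pi$ on the points of $\Sigma$ that exit. Its fixed points are waves, with $\tau$ equal to the exit time.

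These waves are juggling states. Let $m_n$ be the maximum of $|z_n-\theta^s|$ during one step. The bulk Jacobian bounds, together with $z_n(0)=z_{n-1}(\tau)$, give

$$m_n\le\big[e^{-\tau/2}+O(\varepsilon)\big]\max_{|j-n|\le Q+1}m_j\qquad(Q+3\le n\le L-Q-1).$$

The bracket is less than $1/2$. Hence $m_n$ decays exponentially with the distance to the interfaces.

### B. Location of the threshold

Write $G(e,e)=\chi(e)\sin e$, with $\chi(e)=1-(1-\eta)\cos e$, and define

$$h=\max_{-\pi/2\le e\le0}G(e,e).$$

For $\eta\ge0$ we have $h=0$. For $\eta<0$, expansion at small $e$ gives $h=(2|\eta|/3)^{3/2}+O(|\eta|^{5/2})$, attained at a small $e_*<0$. Let $C$ be a large constant.

Suppose first that $\nu<h-C\varepsilon^2$. At $p=2e_*$, Eq. (19) gives $\dot p\le2\nu-2h+O(\varepsilon^2)<0$. But $p$ starts near $-\pi/2$ and would be near $\pi/2$ at an exit. Hence every trajectory from $\Sigma$ stays in the box. Being a bounded gradient trajectory, it approaches the set of equilibria, and the interface is pinned.

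Suppose now that $\nu>h+C\varepsilon^2$ and that some trajectory never exits. It approaches equilibria in the closed cone. At any of them, Eq. (18) implies $|uv|\max(|u|,|v|)=O(\varepsilon)$. We use the identity

$$\tan\tfrac u2\,G(u,v)-\tan\tfrac v2\,G(v,u)=\eta\tan\tfrac u2\tan\tfrac v2\,(\cos u-\cos v),$$

whose right side is then $O(\varepsilon^2r)$. Forming the same combination of the two equations (18), we find

$$0=\nu\big(\tan\tfrac u2-\tan\tfrac v2\big)+O(\varepsilon^2r)\ge\big[\nu/2-O(\varepsilon^2)\big]r .$$

So these equilibria have $u=v=e$ and $G(e,e)=\nu+O(\varepsilon^2)>h$. This forces $e>0$ and $\chi(e)\ge\nu-O(\varepsilon^2)$. Near them, Eq. (20) gives

$$\frac{\dot r}r=\frac{\chi(e)-\eta^2}{1-\eta}+O(\varepsilon^2)+o(1)>0 .$$

This is incompatible with $r>0$ tending to zero. Every trajectory therefore exits, and Brouwer's theorem provides a fixed point of $\Pi$.

The only undecided range is $|\nu-h|\le C\varepsilon^2$. There $h$ is comparable to $\nu$, so $\varepsilon=O(\nu^{2/3})$ and

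$$-\eta=\tfrac32\nu^{2/3}+O(\nu).\tag{22}$$

### C. Stability and continuity of the transition

We next show that every fixed point of $\Pi$ is stable. Two-dimensional areas grow at a rate no larger than $\lambda_1+\lambda_2$, the sum of the two largest eigenvalues of the symmetric Jacobian [14]. Define

$$W=(1-\cos u)+(1-\cos v),\qquad Z=(1-\cos u)(1-\cos v).$$

Equation (18) gives $\dot Z=-|\nabla Z|^2+O(\varepsilon)$, and $\nabla Z\ne0$ where $Z>0$. Since $Z=O(\varepsilon^2)$ on $\Sigma$, it stays below $10^{-3}$.

The interface block $B$ of the Jacobian then has largest eigenvalue at most $2\sqrt Z+O(\varepsilon)\le1/8$. Its trace is

$$\operatorname{tr}B=-W+2Z+2\eta\sin u\sin v+O(\varepsilon^2)\le-W/2+O(\varepsilon^2).$$

The bulk bounds give $A\le\operatorname{diag}(B+O(\varepsilon^2),-1/4)$ as quadratic forms. Since $W\le2$,

$$\lambda_1+\lambda_2\le-W/16+O(\varepsilon^2).$$

Equation (18) also gives $\dot p\ge\nu-2W$, so $\nu\tau\le4+2\int_0^\tau W\,dt$. The last passage of $u$ alone makes this integral larger than 4. Hence $\nu\tau\le3\int_0^\tau W\,dt$, and

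$$\int_0^\tau(\lambda_1+\lambda_2)\,dt\le\Big[-\frac1{16}+O(\varepsilon^2/\nu)\Big]\int_0^\tau W\,dt<0 .$$

The relabeled linearized flow thus contracts areas. It has the eigenvalue 1 along the orbit, so all its other eigenvalues lie strictly inside the unit circle.

Finally, continue a fixed point in increasing $J$, starting from the lower end of the interval (16). All fixed points are nondegenerate and interior to $\Sigma$, and a limit of fixed points with bounded $\tau$ is again a fixed point. The branch can therefore end only through $\tau\to\infty$.

This cannot happen while $\nu>h+C\varepsilon^2$, because the exit time is then continuous on the compact set $\Sigma$ and in $J$. It must happen before $\nu<h-C\varepsilon^2$, where no trajectory exits. The branch therefore ends in the range (22), which we rewrite in the original parameters.

**Result 4.** *For every $Q$ there are $\gamma,\gamma',C'>0$ with the following property. Let $\omega<\gamma'K$, and let $N/f\ge2Q+2$ be an integer. Then a smooth branch of juggling states with $f$ domains exists for $K-\sqrt{\gamma K\omega}\le J<J_c$, where*

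$$\Big|J_c-K-3\,(KQ^2\omega^2)^{1/3}\Big|\le C'\omega .\tag{23}$$

*These states are exponentially orbitally stable among configurations with $\theta_{n+L}=\theta_n+\pi$, and $c\to0$ as $J\to J_c$. For $J_c+C'\omega<J\le K+\sqrt{\gamma K\omega}$, every interface started in $\Sigma$ is pinned.*

## V. FINAL REMARKS

The juggling states found numerically in Ref. [5] have been constructed here as exact traveling waves. In the regions of Result 2 they are the twisted states of the Kuramoto ring, deformed until the winding is concentrated in interfaces of bounded width. This accounts for a number of coexisting attractors proportional to $N$.

At small frequency, pinning sets in just beyond $J=K$, where the determinant $K^2-J^2$ of the coupling matrix changes sign. The excess $J_c-K$ is proportional to $Q^{2/3}$ at leading order, in line with the observation that more neighbors favor motion [5]. The velocity on this branch vanishes continuously for every $Q$. The discontinuity reported in Ref. [5] for $Q>1$ is therefore not forced by the interaction range alone.

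Some questions remain open. Result 1 covers arbitrary couplings, but it neither gives stability nor decides which locked phase the clusters occupy. Result 4 does not address perturbations that change the relative sizes of the domains. We assumed $\alpha=0$, although for fixed $N$ the stable waves persist for small $\alpha$ by hyperbolicity. The distribution of the number of domains reached from random phases is also not determined here.
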